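# Exponentially accurate factorable photon pairs from multi-stage nonlinear interferometers with uneven dispersive media

Claude

*Autonomous unpublished manuscript*

An $N$-stage nonlinear interferometer (NLI) divides the joint spectral function of photon pairs into islands, and one island can serve as a nearly factorable two-photon state. We study two families of fiber NLIs, using a defect $\varepsilon$ that bounds both the impurity and the heralding loss. In the first family the dispersive fibers are identical. We prove that, on a given primary island, $\varepsilon$ falls no faster than $1/N$ when the nonlinear fibers follow the binomial distribution, and no faster than $1/N^2$ for any distribution. In the second family the dispersive fibers are also uneven. We give explicit lengths for which $\varepsilon$ falls exponentially with $N$, and prove that no choice of lengths or pump envelope makes it fall faster than exponentially. On high-order islands our rate tends to $\pi/(2\sqrt2)$, or 4.8 dB per stage, which is optimal for periodic fringes with filters one period wide. The results are analytical and apply to lossless NLIs at low gain.

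## 1. Introduction

Interference between independent photon sources requires photons that are both spectrally pure and efficiently heralded. Passive filtering of correlated pairs improves the first property at the expense of the second [1]. It is therefore preferable to generate a factorable joint spectral function (JSF) directly, for example with crystal sequences [2] or with a Gaussian profile of the nonlinearity [3,4].

A nonlinear interferometer (NLI) does this with ordinary fibers. Pairs are created in $N$ nonlinear fibers, and the dispersive fibers between them shape the JSF into islands [5,6]. Cui et al. proposed binomial lengths for the nonlinear fibers [5]. Ma, Cui and Li showed experimentally, for $N=3$ and $4$, that this choice removes the secondary islands [7]. A three-stage NLI has reached 90% heralding efficiency [8], and the four-stage binomial design has been used to generate polarization entanglement [9]. Other NLIs use programmable phases [10], separate delay lines [11] or two type-II crystals [12].

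To our knowledge, it is not known how closely $N$ stages can approach unit purity and unit heralding efficiency together, or whether the binomial distribution is the right way to do so. Removing the secondary islands is not sufficient. A factorable island must be Gaussian in the signal–idler detuning, whereas the phase of a dispersive fiber is quadratic in that detuning. This skews each primary island.

In this paper, we first prove that the skew restricts the primary islands of an NLI with identical dispersive fibers to power-law convergence. We then remove the restriction by making the dispersive fibers slightly uneven. The number of stages needed for a defect $\varepsilon$ drops from at least order $1/\varepsilon$ for the binomial NLI to order $\log(1/\varepsilon)$. Finally, we prove that this order is optimal.

## 2. Theory and results

We consider the setup of Ref. [7]: $N$ dispersion-shifted fibers (DSFs) of lengths $L_n$, separated by standard single-mode fibers (SMFs) with dispersion $\beta_2<0$. As in the theory used there, the gain is low, and loss and phase mismatch in the DSFs are neglected. Let $\Omega_s,\Omega_i$ be the detunings from the pump in units of the pump bandwidth $\sigma_p$, and put $u=\Omega_s+\Omega_i$ and $\Delta=\Omega_s-\Omega_i$. The position of stage $n$ is $z_n=|\beta_2|\sigma_p^2\ell_n$, where $\ell_n$ is the signed SMF length counted from the point at which the pump is transform limited.

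At position $z$ the pump amplitude is $e^{-(1+iz)\Omega^2/2}$. Its autoconvolution, which drives the four-wave mixing, is proportional to $(1+iz)^{-1/2}e^{-(1+iz)u^2/4}$. On its way out the pair acquires the phase $e^{-i(z_{\rm out}-z)(u^2+\Delta^2)/4}$. The part containing $z_{\rm out}$ is a product of single-photon phases and can be dropped. Hence

$$F=e^{-u^2/4}K,\qquad K=\sum_{n=1}^N L_n(1+iz_n)^{-p}e^{iz_n\Delta^2/4},\tag{1}$$

with $p=1/2$. Neglecting the stretching of the pump gives $p=0$, which is the model of Refs. [5,7]. A pump chirp shifts all $z_n$ equally. For identical SMFs, the $m$th primary island lies at $(z_{n+1}-z_n)\Delta^2/4=2\pi m$.

An island is selected by rectangular filters of half-width $B$, centered at $\pm\Delta_0/2$. On the $m$th island, $B=\Delta_0/(8m)$ corresponds to one fringe period, and we assume $B\le\Delta_0/8$ throughout. Define

$$x=\Omega_s-\frac{\Delta_0}{2},\quad y=\Omega_i+\frac{\Delta_0}{2},\quad v=x-y,\quad w=\frac{\Delta^2-\Delta_0^2}{2\Delta_0}=v+\frac{v^2}{2\Delta_0}.$$

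Both photons are transmitted in the square $Q=\{|u|+|v|\le2B\}$. At least one is transmitted in the cross $X=\{\,\big||u|-|v|\big|\le2B\}$. We define the **defect**

$$\varepsilon=\min_{F_0}\frac{\|F-F_0\|_X^2}{\|F\|_X^2},\tag{2}$$

where $\|\cdot\|_X$ is the $L^2(dx\,dy)$ norm on $X$, and $F_0$ runs over products $f_s(x)f_i(y)$ supported in $Q$.

Let $h_s,h_i$ be the heralding efficiencies set by the filters [5], $P$ the purity of the filtered state, and $r_1^2$ its largest Schmidt weight. The Schmidt decomposition gives $1-\varepsilon=r_1^2/(h_s^{-1}+h_i^{-1}-1)$. Since $r_1^4\le P\le r_1^2$,

$$h_{s},h_i\ge1-\varepsilon,\qquad P\ge1-2\varepsilon,\qquad \varepsilon\le(1-P)+(h_s^{-1}-1)+(h_i^{-1}-1).\tag{3}$$

So $\varepsilon$ is small exactly when the purity and both efficiencies are close to 1. Below, $c$ and $C$ are positive absolute constants whose values may change from line to line.

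We first need to know what a small defect implies about $K$. Let $J=[-2B,2B]$.

**Lemma.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $F=e^{-u^2/4}K(v)$, with any function $K$, have defect $\varepsilon\le\varepsilon_0$. Then $e^{-2B^2}\le200\varepsilon$. After multiplying $K$ by a constant, there are real $v_c,t_c$ such that*

$$\|K1_J-g\|_{L^2(\mathbb R)}\le C\sqrt\varepsilon,\qquad g(v)=e^{-(v-v_c)^2/4+it_cv},\tag{4}$$

*and $\Psi=e^{-u^2/4}K1_J$ has squared norm at most $C\varepsilon$ outside $Q$.*

*Proof.* Normalize $\|F\|_X=1$ and put $\rho=\min(B,1)$. Split $F1_Q$ into $F_1$, where $|v|\le\rho/16$, and the remainder $F_2$. Let $I=\int_{|v|\le\rho/16}|K|^2dv$. By Young's and Cauchy's inequalities, the squared operator norm of the kernel $F_1$ is at most $\rho I/8$. Integrating over $|u|\le\rho$ gives $1\ge\|F_1\|^2\ge\rho e^{-1/2}I$, so this operator norm is below $0.455$. The operator norm of $F1_Q$ is $\sqrt{1-\varepsilon}$. Hence $\|F_2\|\ge0.41$ if $\varepsilon\le1/4$.

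On a line of fixed $v$ with $\rho/16<|v|\le2B$, the segments $2B-\rho/16\le|u|\le2B$ lie in $X\setminus Q$. They carry at least $e^{-2B^2}/32$ times the weight of that line inside $Q$. Therefore $\varepsilon\ge0.41^2e^{-2B^2}/32\ge e^{-2B^2}/200$.

Outside $X$, the function $\Psi$ is supported in $|u|>2B$, which holds at most a fraction $e^{-2B^2}$ of its weight. Thus $\Psi$ is within squared distance $C\varepsilon$ of the optimal $F_0$. This proves the last claim, and shows that the purity of $\Psi$ satisfies $P_\Psi\ge1-C\varepsilon$.

It remains to prove Eq. (4). The function $\Psi$ is the output wave function of a balanced beam splitter whose inputs are the vacuum and the normalized state $\psi\propto K1_J$, with coordinate $v/\sqrt2$. Write its purity as the mean of a swap on two copies, and pass to sum and difference modes. The swap becomes the parity of the difference mode after the beam splitter. This parity averages to zero for every nonzero input photon number. So $P_\Psi$ is the probability that the difference mode of $\psi\otimes\psi$ is empty (see also Ref. [13]). In the Bargmann representation,

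$$P_\Psi=\|\psi^2\|_*^2,\qquad\|f\|_*^2=\frac2\pi\int|f(\beta)|^2e^{-2|\beta|^2}d^2\beta .$$

The number states are orthogonal in this norm, with squared norms $2^{-k}$.

Let $q=1-d$ be the largest squared overlap of $\psi$ with a coherent state. The integral gives $P_\Psi\le2q$. Displace $\psi$ so that the maximum is at the origin. Stationarity then gives $\psi=\sqrt q+\chi$, where $\chi$ contains only $k\ge2$ and has squared norm $d$. Let $r^2d$ be the weight of $\chi$ in $k\ge4$. The function $\chi^2$ contains only $k\ge4$, and $\|\chi^2\|_*\le d$ because it is a projection of $\chi\otimes\chi$. Expanding $\psi^2$ gives

$$P_\Psi\le q^2+qd\left(1-\tfrac34r^2\right)+\sqrt q\,d^{3/2}r+d^2\le1-d+\tfrac43d^2,$$

where the last step maximizes over $r$. For $P_\Psi\ge0.8$ we have $d\le0.6$, and so $d\le5(1-P_\Psi)\le C\varepsilon$. Coherent states have the form $g$, which proves Eq. (4). ∎

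The last step is an elementary case of the stability theorem for generalized Wehrl entropies of Frank, Nicola and Tilli [14].

We now treat the first family of NLIs. With identical SMFs, all the stages are in phase at the center of a primary island. This property alone produces a floor.

**Result 1 (identical SMFs).** *Let $p=0$, $\Delta_0\ge1$ and $L_n\ge0$, with any pump bandwidth and chirp. If all terms of $K$ are in phase at $\Delta_0$, then*

$$\varepsilon\ge c/\Delta_0^2\quad\text{for every }N.\tag{5}$$

*If the SMFs are identical and the filters are centered on the $m$th primary island, then also*

$$\varepsilon\ge\frac{c}{m^2N}\ \ \text{for binomial }L_n,\qquad\varepsilon\ge\frac{c}{m^2N^2}\ \ \text{for arbitrary }L_n.\tag{6}$$

*Proof.* We may assume that $\varepsilon$ is below a small absolute constant, since otherwise the bounds hold with a smaller $c$. By the Lemma, $B$ and $\Delta_0\ge8B$ are then large, and $[v_c-1,v_c+1]\subset J$. Up to a constant, $K=\sum L_ne^{it_nw}$ with $t_n=z_n\Delta_0/2$. On $J$ we have $3/4\le dw/dv\le5/4$.

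We locate $v_c$ with Wiener's positivity argument. The triangle $\Lambda(w)=\max(1-|w|/3,0)$ has a nonnegative Fourier transform, and $|K|^2$ has nonnegative coefficients. Therefore

$$\int\Lambda(w)|K|^2dw\ge\int\Lambda\big(w-w(v_c)\big)|K|^2dw\ge c,$$

where the second inequality follows from Eq. (4). Thus $K$, and hence $g$, has weight at least $c$ in $|v|\le4$. It follows that $|v_c|\le C$.

Next, $|K|$ is even in $w$. For $|v|\le1$, the point $v^*$ with $w(v^*)=-w(v)$ is $v^*=-v-v^2/\Delta_0+O(\Delta_0^{-2})$. By Eq. (4), the norm of $|g(v^*)|-|g(v)|$ in $L^2[-1,1]$ is at most $C\sqrt\varepsilon$. On the other hand, both moduli are at least $c$, and

$$\ln\left|\frac{g(v^*)}{g(v)}\right|=-\frac{v-v^*}{4}\left[\frac{v^2}{\Delta_0}+2v_c+O(\Delta_0^{-2})\right].$$

Here $|v-v^*|\ge|v|$. Because $v^3$ and $v$ are linearly independent, the same norm is at least $c/\Delta_0$ for every $v_c$. This proves Eq. (5).

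For identical SMFs, $t_{n+1}-t_n=\tau=4\pi m/\Delta_0$. Let $V$ be the variance of $n$ under the weights $L_n/\sum L_k$. As a function of $w$,

$$1\ge|K(w)/K(0)|\ge1-\tau^2Vw^2/2 .$$

Since $|v_c|\le C$, the function $|g|$ is at distance at least $c$ from every constant in $L^2[-1,1]$. Equation (4) thus requires $\tau^2V\ge c$, that is, $\Delta_0^2\le Cm^2V$. Finally, $V=(N-1)/4$ for binomial lengths, and $V\le(N-1)^2/4$ in general. ∎

Replacing the binomial distribution by a Gaussian, Chebyshev or any other window therefore leaves a power law. To remove the floor, the stages must be slightly out of phase at the island center.

We thus turn to the second family, in which these phases are set by the SMF lengths. Encoding a phase in a displacement is familiar from detour-phase holograms [15] and from quasi-phase-matching gratings designed for dispersive media [16]. For given $N$ and $m$, put $\kappa=3/2-p$ and choose

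$$B^2=\frac{\pi N}{2\sqrt2},\qquad\Delta_0=8mB,\qquad\Phi(z)=\frac{\Delta_0^2}{4}\frac{z}{1+z^2}+\kappa\arctan z.\tag{7}$$

Once the signal and idler wavelengths are chosen, $\Delta_0$ fixes the pump bandwidth. Define the positions $z_n\in(-1,1)$ and the DSF lengths by

$$\Phi(z_n)=\pi m(2n-N-1),\qquad L_n\propto\frac{(1+z_n^2)^{-\kappa/2}}{\Phi'(z_n)}\exp\left[-\frac{\Delta_0^2z_n^2}{4(1+z_n^2)}\right].\tag{8}$$

The $n$th SMF has length $(z_{n+1}-z_n)/(|\beta_2|\sigma_p^2)$, and the pump is prechirped to be transform limited in the middle of the NLI. All lengths are positive, and no additional phase shifter is needed.

**Result 2 (uneven SMFs).** *For every $N\ge3$ and $m\ge1$, and for both $p=0$ and $p=1/2$, the NLI of Eqs. (7)–(8) satisfies*

$$\boxed{\ \varepsilon\le CN^{3/2}\exp\left(-\gamma_m\frac{\pi N}{2\sqrt2}\right),\qquad\gamma_m=\frac{8m-6}{8m-1}.\ }\tag{9}$$

*Proof.* We write the ideal island as an integral over stage positions and identify Eq. (8) as a quadrature of that integral. The error is estimated by the contour method for trapezoidal sums [17].

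*(i) Integral representation.* Let $G(v)=e^{-v^2/4}$ and $T=G(|\Delta|-\Delta_0)-G(|\Delta|+\Delta_0)$. Regard $T$ as a function of $S=\Delta^2/4$, extended by zero to $S<0$. A Gaussian integral gives

$$\int Te^{-izS}dS=\frac12\int_{\mathbb R}\Delta\,G(\Delta-\Delta_0)e^{-iz\Delta^2/4}d\Delta=\frac{\sqrt\pi\,\Delta_0}{(1+iz)^{3/2}}\exp\left[-\frac{iz\Delta_0^2}{4(1+iz)}\right].$$

Put $\delta=1/(4m)$ and $z=\delta\zeta$. Fourier inversion gives

$$T=\int_{\mathbb R}H\,d\zeta,\qquad H=\frac{B}{\sqrt\pi}(1+i\delta\zeta)^{-3/2}\exp\left[iB\zeta w-\frac{B^2\zeta^2}{1+i\delta\zeta}\right].\tag{10}$$

For real $\zeta$, $H$ is proportional to

$$(1+z^2)^{-\kappa/2}e^{-\Delta_0^2z^2/[4(1+z^2)]}\;e^{-i\Phi(z)}\;(1+iz)^{-p}e^{iz\Delta^2/4}.$$

By Eq. (8), $e^{-i\Phi(z_n)}$ is the same for all $n$. We may therefore normalize $K$ so that

$$K=\sum_{n=1}^N\frac{2\pi H(\zeta_n)}{\varphi'(\zeta_n)},\qquad\varphi(\zeta)=\frac{\Phi(\delta\zeta)}m=\frac{4B^2\zeta}{1+\delta^2\zeta^2}+4\kappa\delta\arctan(\delta\zeta).$$

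*(ii) The contour.* We have $\pi N=2\sqrt2B^2$, $B^2>3.3$ and $\delta\le1/4$. Hence

$$\varphi(1/\sqrt2)\le\frac{2\sqrt2B^2}{1+\delta^2/2}+3\sqrt2\,\delta^2\le\pi N\le\frac{3B^2}{1+9/256}\le\varphi(3/4).$$

So $\varphi(a_*)=\pi N$ for some $a_*\in[1/\sqrt2,3/4]$. Since $\varphi$ is odd and increasing there, all $\zeta_n$ exist and lie in $(-a_*,a_*)$.

Consider the rectangle $\zeta=a+ib$ with $|a|\le a_*$ and $\eta=|b|\le1/2$. In it $\delta^2|\zeta|^2\le13/256$, so both terms of

$$\varphi'=\frac{4B^2(1-\delta^2\zeta^2)}{(1+\delta^2\zeta^2)^2}+\frac{4\kappa\delta^2}{1+\delta^2\zeta^2}$$

have arguments smaller than $\pi/4$ in magnitude. The imaginary parts of both terms of $\varphi$ have the sign of $b$. Keeping only the first gives

$$|{\rm Im}\,\varphi|\ge\frac{4B^2\eta(1-\delta^2|\zeta|^2)}{(1-\delta^2|\zeta|^2)^2+4\delta^2a^2}\ge4B^2\eta(1-4\delta^2a^2).\tag{11}$$

Let $Z=e^{i\varphi+i\pi(N+1)}$. Inside the rectangle $Z=1$ exactly at the points $\zeta_n$, and $Z(\pm a_*)=-1$. Let $\Gamma_+$ and $\Gamma_-$ run from $-a_*$ to $a_*$ along the upper and lower halves of the boundary. The residue theorem for $H/(Z-1)$ gives

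$$K-T=\sum_\pm\int_{\Gamma_\pm}\frac{HZ^{\pm1}}{1-Z^{\pm1}}d\zeta-\int_{\zeta\in\mathbb R,\ |\zeta|>a_*}H\,d\zeta.\tag{12}$$

On these paths $|1-Z^{\pm1}|\ge1/2$. For the horizontal edges this follows from Eq. (11). On the vertical edges, the bound on $\arg\varphi'$ gives $Z^{\pm1}=-e^{-s+is'}$ with $|s'|\le s$. Then $|1-Z^{\pm1}|$ is at least 1 if $s\le\pi/2$, and at least $1-e^{-\pi/2}$ otherwise.

*(iii) Estimates on the contour.* For a function $R(v)$ define

$$\|R\|_B^2=\int|R|^2e^{-\max(|v|-2B,0)^2/2}dv.$$

Points of $X$ have $|u|\ge|v|-2B$, so $\|e^{-u^2/4}R\|_X\le C\|R\|_B$. We have $|w|\le|v|+\delta v^2/(4B)$. Completing the square in $|v|-2B$ gives

$$\|e^{iB\zeta w}\|_B\le C\sqrt B\exp\left\{B^2\left[(2+\delta)\eta+\frac{(1+\delta)^2\eta^2}{1-\delta\eta}\right]\right\}.\tag{13}$$

The other exponent in $H$ satisfies

$${\rm Re}\frac{-\zeta^2}{1+i\delta\zeta}=\frac{b^2(1-\delta b)-a^2(1+\delta b)}{(1-\delta b)^2+\delta^2a^2}\le\frac{\eta^2}{1-\delta\eta}-a^2(1-3\delta\eta-\delta^2a^2).\tag{14}$$

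Also $|1+i\delta\zeta|\ge7/8$. By Eqs. (11), (13) and (14), the contour integrand in Eq. (12) has norm at most $CB^{3/2}e^{B^2E}$, where

$$E(a,\eta)=-(2-\delta)\eta+\frac{[1+(1+\delta)^2]\eta^2}{1-\delta\eta}-a^2\left(1-3\delta\eta-16\delta^2\eta-\delta^2a^2\right).$$

The last bracket is at least $1-3/8-1/2-9/256>0$. On the horizontal edges, therefore,

$$E(a,\tfrac12)\le-\frac{1-3\delta}{2-\delta}=-\frac{\gamma_m}2.$$

On the vertical edges $E$ is convex in $\eta$, so only the end $\eta=0$ remains to be checked. There $E(a_*,0)\le-1/2+\delta^2/4\le-\gamma_m/2$. The paths have total length at most 5, so together they contribute at most $CB^{3/2}e^{-\gamma_mB^2/2}$.

*(iv) The remaining terms.* For real $|\zeta|>a_*$, the function $f=\zeta^2/(1+\delta^2\zeta^2)$ is at least $\gamma_m/2$. The last integral in Eq. (12) is thus bounded, uniformly in $v$, by

$$Be^{-(B^2-1)\gamma_m/2}\int_{\mathbb R}(1+\delta^2\zeta^2)^{-3/4}e^{-f}d\zeta .$$

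Splitting at $|\zeta|=1/\delta$ bounds this integral by $\sqrt{2\pi}+(4/\delta)e^{-1/(2\delta^2)}<3$. Since $\|1\|_B\le C\sqrt B$, this term obeys the same estimate as the contour terms.

Next, $|T-G(v)|\le e^{-16B^2}$ for $\Delta\ge0$. For $\Delta<0$ the difference is at most 1, and $|v|-2B\ge6B$. Hence $\|T-G\|_B\le C\sqrt Be^{-9B^2}$.

Finally, $e^{-u^2/4}G(v)=e^{-(x^2+y^2)/2}$ is a product, with squared norm at most $2\pi e^{-B^2}$ outside $Q$. Let $F_0$ be its restriction to $Q$. Collecting the estimates,

$$\|F-F_0\|_X\le CB^{3/2}e^{-\gamma_mB^2/2},\qquad\|F_0\|_X\ge1.$$

The defect is at most the squared sine of the angle between $F$ and $F_0$, which is at most $\|F-F_0\|_X^2/\|F_0\|_X^2$. This gives Eq. (9). ∎

Short exponential sums are known to approximate a Gaussian with geometrically decreasing error [18,19]. Those sums have phases linear in the variable. Result 2 deals with the quadratic phase of a fiber, the constraint $L_n>0$, and leakage of neighboring islands through the filters.

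For $m=1,2,3,4$, the factor $\gamma_m$ equals $2/7$, $2/3$, $18/23$ and $26/31$. As $m\to\infty$ at fixed $N$, the SMFs become identical and the design reduces to a truncated Gaussian:

$$K\propto\sum_{n=1}^Ne^{-\tau^2j_n^2}e^{ij_n\tau v},\qquad j_n=n-\frac{N+1}2,\qquad\tau=\frac{\pi}{2B}.\tag{15}$$

Because $C$ does not depend on $m$, dominated convergence shows that Eq. (9) holds for Eq. (15) with $\gamma_\infty=1$.

We next ask whether another choice of lengths, or a shaped pump, could converge faster than exponentially.

**Result 3 (all $N$-stage designs).** *Let $F=\alpha(u)\sum_{n=1}^Nc_ne^{iz_n\Delta^2/4}$ be nonzero, with any square-integrable $\alpha$, any complex $c_n$ and any real $z_n$. For every $B\le\Delta_0/8$,*

$$\varepsilon\ge e^{-CN}.\tag{16}$$

*Proof.* We use the Turán–Nazarov inequality [20]. If $K(w)$ is a sum of $N$ exponentials with real frequencies, $I$ is an interval, and $A\subset I$ has positive measure, then

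$$\sup_I|K|\le(C|I|/|A|)^{N-1}\sup_A|K|.$$

On at least half of any interval, $|K|^2$ is at most twice its mean. Apply the inequality to that subset, noting that $1/2\le dw/dv\le3/2$ for $|v|\le4B$. We obtain $M=C^N\ge1$ such that

$$\int_{-4B}^{4B}|K|^2dv\le M\int_A|K|^2dv\tag{17}$$

for every interval $A\subset[-4B,4B]$ of length $B/4$.

Normalize $\|F\|_X=1$. We may suppose $\varepsilon\le1/(16M)$, since otherwise Eq. (16) holds. The weight of $X\setminus Q$ is at most $\varepsilon$. For $B/4\le|u|\le2B$, the interval $2B\le v\le9B/4$ lies in $X\setminus Q$. By Eq. (17), the region $|u|\ge B/4$ thus has weight at most $2M\varepsilon\le1/2$.

For $|u|<B/4$, the two intervals $A_\pm=\pm[7B/4,2B]$ lie in $X$. By Eq. (17), each region $v\in A_\pm$ has weight at least $1/(2M)$.

Now regard $|F_0|^2/(1-\varepsilon)$, for the optimal $F_0$, as a probability density. Under it, $x$ and $y$ are independent and lie in $[-B,B]$. The triangle inequality gives

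$$\Pr(v\in A_\pm)\ge\left[(2M)^{-1/2}-\sqrt\varepsilon\right]^2\ge\frac1{5M},\qquad\Pr(|u|\ge B/4)\le\frac{(\sqrt{2M\varepsilon}+\sqrt\varepsilon)^2}{1-\varepsilon}\le7M\varepsilon .$$

But $v\in A_+$ implies $x\ge3B/4$, and $v\in A_-$ implies $y\ge3B/4$. By independence, $\Pr(u\ge3B/2)\ge1/(25M^2)$. Hence $\varepsilon\ge1/(175M^3)$. ∎

In the limit of Eq. (15), the constant in the exponent is optimal as well.

**Result 4 (periodic fringes).** *Let $F=e^{-u^2/4}\sum_{n=1}^Nc_ne^{i(t'+n\tau)v}$ be nonzero, with any complex $c_n$, real $t'$ and $\tau>0$. Let the filters be one period wide, $B=\pi/(2\tau)$. Then*

$$\varepsilon\ge cN^{-1/2}\exp\left(-\frac{\pi N}{2\sqrt2}\right).\tag{18}$$

*Together with Eq. (15), this shows that the best defect in this class is $\exp[-\pi N/(2\sqrt2)+O(\log N)]$.*

*Proof.* The factor $e^{it'v}$ is a product of single-photon phases, so take $t'=0$. We may again assume that $\varepsilon$ is small and apply the Lemma. Then $B$ is large and $v_c\in J$. The Gaussian $e^{-u^2/4}g$ has squared norm at least $\pi\,{\rm erfc}(B)$ outside $Q$, whatever its center. Therefore $C\varepsilon\ge{\rm erfc}(B)$.

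Let $\tilde g(v)=\sum_kg(v+4Bk)$. By Eq. (4), the norm of $g$ outside $J$ is at most $C\sqrt\varepsilon$. Its norms on successive translates of $J$ decrease geometrically, so $\|K-\tilde g\|_{L^2(J)}\le C\sqrt\varepsilon$. The $j$th Fourier coefficient of $\tilde g$ has modulus $\sqrt\pi e^{-(j\tau-t_c)^2}/(2B)$, while that of $K$ vanishes unless $1\le j\le N$. Parseval's identity gives

$$C\varepsilon\ge2\tau\sum_{j\notin[1,N]}e^{-2(j\tau-t_c)^2}\ge2\int_{(N+1)\tau/2}^\infty e^{-2t^2}dt=\sqrt{\frac\pi2}\;{\rm erfc}\frac{(N+1)\tau}{\sqrt2}.$$

The second inequality holds because one of the two half-lines of missing frequencies begins at most $(N+1)\tau/2$ beyond $t_c$.

The arguments of the two error functions have product $\pi(N+1)/(2\sqrt2)$. One of them is therefore at most the square root of this number. Equation (18) follows from ${\rm erfc}(s)\ge ce^{-s^2}/s$ for $s\ge1$. ∎

## 3. Summary and Discussion

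We have determined, up to a constant factor, how many stages a fiber NLI needs to make the purity and both heralding efficiencies close to 1. For a fixed island order, in the model of Refs. [5,7], the results are as follows.

| NLI | Stages needed for a small defect $\varepsilon$ |
|---|---|
| Binomial DSFs, identical SMFs, primary island | at least $c/(m^2\varepsilon)$ |
| Any DSFs, identical SMFs, primary island | at least $c/(m\sqrt\varepsilon)$ |
| DSFs and SMFs of Eq. (8) | at most $C\log(1/\varepsilon)$ |
| Any lengths and any pump envelope | at least $c\log(1/\varepsilon)$ |

The comparison can also be made at equal detuning and pump bandwidth. No number of in-phase stages then gives a defect below $c/\Delta_0^2$, whereas the defect of Eq. (8) decreases exponentially in $\Delta_0^2$.

The change of hardware is small. For $N=4$, $m=1$ and $p=1/2$, Eqs. (7)–(8) give $\Delta_0=16.9$, which is close to the operating point of Ref. [7]. The DSF lengths are in the ratio $1:2.89:2.89:1$, and the SMF lengths in the ratio $1.02:1:1.02$. The binomial NLI is thus close to our design at small $N$, which is consistent with its experimental success. The improvement proved here concerns the scaling with $N$. We have not optimized the prefactors, and we claim no numerical advantage at $N=3$ or $4$.

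No experiment or simulation is reported. The defect measures only spectral imperfections, so splice loss, Raman scattering, length errors, residual DSF dispersion and high-gain effects must be added in a real source. In present fiber NLIs, internal loss (about 15% for $N=4$ in Ref. [7]) is a major limit on the heralding efficiency. Because this loss grows with $N$, it is useful to reach a given spectral quality with as few stages as possible.

Two questions remain open. One is the best constant in the exponent when the stage positions are unrestricted. The other is the corresponding limit for programmable, non-quadratic phases [5,10], which Eq. (1) does not describe.
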